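\documentclass[reqno]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oc}{\mathcal{O}}
\newcommand{\kc}{\mathcal{K}}
\newcommand{\vc}{\mathcal{V}}
\newcommand{\lc}{\mathcal{L}}
\newcommand{\sbl}{\mathbf{B}}
\newcommand{\rmap}{\dashrightarrow}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sym}{Sym}

\begin{document}

\title[Mori chambers and points of a rational normal curve]
{On the Mori chambers of $\p^n$ blown up at points of a rational normal curve}
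\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the stable base locus of every divisor, and all the Mori
chambers, on the blow-up of $\p^n$ at arbitrarily many points of a
rational normal curve. The two resulting decompositions of the
effective cone coincide. This answers a question of Laface, Postinghel
and Santana S\'anchez.
\end{abstract}
\maketitle

\section{Introduction}

All varieties are defined over the complex numbers.

Let $X$ be the blow-up of $\p^n$ at $s\geq n+3$ distinct points of a
rational normal curve $C$. Our purpose is to describe the birational
geometry of $X$ for all $n$ and $s$. Castravet and Tevelev~\cite{ct}
proved that $X$ is a Mori dream space. The dimensions of its linear
systems were studied in~\cite{ceg}, and a formula for them was given by
Laface, Postinghel and Santana S\'anchez~\cite{lps}. The correction
terms in that formula come from the \emph{special effect varieties},
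namely the joins of the secant varieties of $C$ with the linear spaces
spanned by the points. In~\cite[Question~1]{lps} the authors ask for
the nef cone of $X$, whether the special effect varieties are exactly
the cycles which can be flipped, and whether the Mori chamber
decomposition of $X$ agrees with the stable base locus decomposition.

We show that the last two questions have a positive answer
(theorem~\ref{main} and corollary~\ref{walls}). We also give
inequalities for the effective and movable cones and a formula for the
stable base locus of any class. The nef cone, which can already be read
from the description of the cone of curves in~\cite{clo}, is recovered
along the way.

For $s=n+3$ the points are in general position and these results are
known. In that case $X$ is a moduli space of parabolic bundles on
$\p^1$, by work of Bauer~\cite{ba} and Mukai~\cite{mu}, and its cones
and chambers are described in~\cite{am}, \cite{bdp}
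and~\cite[Theorem~5.1]{bdps}. We use the same moduli spaces. They have
dimension $s-3$, so for $s>n+3$ they are too large to be models of $X$.
The new observation is that $X$ is birational to the locus where the
underlying bundle is $\oc\oplus\oc(n+2-s)$, and that the boundary of
this locus has codimension at least two. Its normalized closure is
therefore the model attached to the divisor which defines the weights
(proposition~\ref{model}). Not every effective divisor defines
weights, but a general one does so once its redundant points have been
removed.

Section~2 fixes the notation. Section~3 gives lower bounds for base
loci, and Section~4 constructs the models. The main theorem is proved
in Section~5. Section~6 is an appendix in which $X$ is presented as a
quotient of an open subset of $(\p^1)^s$.

\section{Preliminaries}

Fix $n\geq 2$ and distinct points $p_1,\ldots,p_s$ of a rational normal
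curve $C\subset\p^n$, and assume that
\[
e:=s-n-2\geq 1.
\]
Let $H$ be the pull-back to $X$ of a hyperplane and let $E_i$ be the
exceptional divisor over $p_i$. We write a real divisor class as
\[
D=dH-\sum_{i=1}^s m_iE_i,\qquad\text{and put}\quad a_i:=d-m_i .
\]
For a rational class $D$, the stable base locus $\sbl(D)$ is the
intersection of the base loci of its integral positive multiples. We
call $D$ effective if $\sbl(D)\neq X$, and movable if $\sbl(D)$ has
codimension at least two. The letter $I$ always denotes a subset of
$\{1,\ldots,s\}$, with complement $I^c$, and $u_+:=\max(u,0)$.

\begin{definition}
Let $t\geq 0$ be an integer with $2\leq |I|+2t\leq n$. The \emph{join}
$J(I,t)\subset X$ is the strict transform of the union of the spans
$\langle\sum_{i\in I}p_i+\Delta\rangle$, where $\Delta$ runs over the
effective divisors of degree $t$ on $C$. If $|I|+2t>n$ we put
$J(I,t):=X$.
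\end{definition}

In the first case the union is the cone, with vertex
$\langle p_i: i\in I\rangle$, over the $t$-secant variety of a rational
normal curve of $\p^{n-|I|}$. It is closed and irreducible, of dimension
$|I|+2t-1$. In the second case the spans fill $\p^n$. The strict
transform of $C$ is $J(\emptyset,1)$. Whenever $J(I,t)$ is written, it
is understood that $t\geq0$ and $|I|+2t\geq 2$.

\begin{definition}
Let $\kc$ be the set of classes $D$ such that $m_i\leq d$ for all $i$
and the inequality
\begin{equation}\label{mu}
(n+2)\nu+\sum_{i=1}^s(m_i-\nu)_+\leq nd
\end{equation}
has a real solution $\nu\geq 0$. For $D\in\kc$ let $\mu(D)$ be the
smallest such solution, and put
\[
k_{I,t}(D):=\sum_{i\in I}m_i+t\mu(D)-(|I|+t-1)d
=d-\sum_{i\in I}a_i-t\bigl(d-\mu(D)\bigr).
\]
\end{definition}

The pairs $(D,\nu)$ which satisfy these conditions form a rational
polyhedral cone. Hence $\kc$ is a rational polyhedral cone, and the
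functions $\mu$ and $k_{I,t}$ are convex and piecewise linear on it.
By~\eqref{mu} we have $\mu(D)\leq d$, so $k_{I,t}(D)$ does not increase
when $I$ or $t$ is enlarged.

The Cox ring of $X$ is finitely generated~\cite{ct}. We recall
from~\cite{hk} what this implies. An effective rational class $D$
defines a rational map
\[
\varphi_D\colon X\rmap \operatorname{Proj}\bigoplus_{r}H^0(X,rD),
\]
and two classes are Mori equivalent if they define the same map, up to
isomorphism of the targets. The \emph{Mori chambers} are the closures
of the equivalence classes with non-empty interior. They are finitely
many rational polyhedral cones which cover the effective cone, and
$\sbl(D)$ is constant in the interior of each of them. The chambers
contained in the movable cone are the nef cones of the small
$\mathbb{Q}$-factorial modifications of $X$. Every nef rational class
is semiample.

Finally, for $x\in X$, let $\omega(x)$ be the cone spanned by the
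degrees of those homogeneous generators of the Cox ring which do not
vanish at $x$. This cone is closed and contains the ample cone, and a
rational class $D$ lies in it if and only if $x\notin\sbl(D)$.

\section{Joins and fixed components}

The following bounds are known, see~\cite{ceg}, \cite[Lemma~4.1]{bdp}
and~\cite{lps}. We prove them in the form that we need.

\begin{proposition}\label{mult}
Let $F$ be an effective divisor on $X$, of class $D$. Then $D\in\kc$,
and $F$ contains $E_i$ with multiplicity at least $\mu(D)-m_i$ and
$J(I,t)$ with multiplicity at least $k_{I,t}(D)$. In particular
$k_{I,t}(D)\leq 0$ if $|I|+2t>n$.
\end{proposition}
\begin{proof}
Let $f$ be the form of degree $d$ which defines $F$, and let $\nu$ be
its order of vanishing along $C$. Clearly $m_i\leq d$. The normal bundle
$N$ of $C$ is $\oc_{\p^1}(n+2)^{\oplus(n-1)}$. The leading term of $f$
along $C$ is a non-zero section of
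$\sym^\nu N^\vee\otimes\oc_{\p^n}(d)$, which is a sum of line bundles of
degree $nd-(n+2)\nu$. This section vanishes to order at least
$(m_i-\nu)_+$ at $p_i$. Thus $\nu$ satisfies~\eqref{mu}, so that
$D\in\kc$ and $\nu\geq\mu(D)$. In particular $f$ has multiplicity at
least $\mu(D)$ at $p_i$, which gives the assertion on $E_i$.

If a form of degree $d$ has multiplicities at least $n_1,\ldots,n_r$ at
the first $r$ coordinate points, then each of its monomials has degree
at least $d-\sum(d-n_j)$ in the remaining variables. If
$|I|+t\leq n+1$, we apply this to the points $p_i$, $i\in I$, together
with $t$ general points of $C$, and obtain the assertion on $J(I,t)$.
If $|I|+t>n+1$, we apply it to $n+1$ of these points.
\end{proof}

\begin{lemma}\label{contained}
Suppose that $J(I,t)\subseteq J(I',t')\neq X$. Then
$|I\setminus I'|+t\leq t'$. Consequently, if $D\in\kc$ and
$m_i\geq\mu(D)$ for all $i\in I$, then $k_{I,t}(D)\geq k_{I',t'}(D)$.
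\end{lemma}
\begin{proof}
Regard the points of $\p^n$ as linear functionals on binary forms of
degree $n$, in such a way that the points of $C$ are the evaluations.
The span of an effective divisor of $C$ consists of the functionals
which kill all multiples of its equation.

Suppose that $|I\setminus I'|+t>t'$. Choose distinct points
$q_0,\ldots,q_{t'}$ among the $p_i$, $i\in I\setminus I'$, and $t$
general points of $C$. The sum of the evaluations at the $q_j$ lies in
the image of $J(I,t)$, hence in that of $J(I',t')$. So there is a
non-zero form $Q$ of degree $t'$ such that this sum kills $wQg$ for all
$g$ of degree $n-|I'|-t'$, where $w$ is the equation of
$\sum_{i\in I'}p_i$. Since $n-|I'|-t'\geq t'$, we can take $g$ vanishing
at all the chosen points except one. Hence $Q$ vanishes at $t'+1$
points, which is absurd.

For the second assertion, $0\leq a_i\leq d-\mu(D)$ for $i\in I$, and so
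\[
\sum_{i\in I}a_i+t\bigl(d-\mu(D)\bigr)\leq
\sum_{i\in I'}a_i+t'\bigl(d-\mu(D)\bigr).\qedhere
\]
\end{proof}

We now introduce linear versions of $\mu$ and $k_{I,t}$. For any class
$D$ and any $t\in\Z$ put
\[
\kappa(D):=\frac{\sum m_i-nd}{e},\qquad
\ell:=d-\kappa(D)=\frac{\sum a_i-2d}{e},\qquad
\kappa_{I,t}(D):=d-\sum_{i\in I}a_i-t\ell .
\]
If $D\in\kc$, then~\eqref{mu} gives $\mu(D)\geq\kappa(D)$, and hence
$k_{I,t}(D)\geq\kappa_{I,t}(D)$ for $t\geq 0$. From the definitions,
\begin{equation}\label{symmetry}
\kappa_{I,t}=-\kappa_{I^c,\,-e-t}.
\end{equation}
If $\ell\neq0$ and $\alpha_i:=a_i/\ell$, we also have
\begin{equation}\label{cube}
2\kappa_{I,t}(D)=\ell\,\bigl(n+2-|I|-2t-\delta_I\bigr),\qquad
\delta_I:=\sum_{i\in I}\alpha_i+\sum_{i\notin I}(1-\alpha_i).
\end{equation}
For $\alpha\in[0,1]^s$, the number $\delta_I$ is the $L^1$-distance from
$\alpha$ to the characteristic vector of $I^c$.

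\begin{definition}
A class $D$ is \emph{admissible} if $d>0$ and $\kappa(D)<m_i<d$ for all
$i$. The latter condition means that $0<a_i<\ell$. An admissible class
is \emph{generic} if it is rational and $\kappa_{I,t}(D)\neq0$ for all
$I$ and all $t\in\Z$.
\end{definition}

By~\eqref{cube} the linear forms $\kappa_{I,t}$ are non-zero, and only
finitely many of them vanish at some admissible class.

\begin{proposition}\label{fixed}
Let $D$ be an integral admissible class. Let
$\Gamma_1,\ldots,\Gamma_h$ be the divisors $E_j$ with $m_j<0$, together
with the divisors $J(I,t)$ with $|I|+2t=n$ and $\kappa_{I,t}(D)>0$. Then
every section of $\oc_X(D)$ over $X\setminus\bigcup\Gamma_u$ extends to
$X$.
\end{proposition}
\begin{proof}
Attach to $\Gamma_u$ the linear form $f_u=-m_j$ if $\Gamma_u=E_j$, and
$f_u=\kappa_{I,t}$ if $\Gamma_u=J(I,t)$. Then $f_u(D)>0$, and by
proposition~\ref{mult} any effective divisor $F$ contains $\Gamma_u$
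with multiplicity at least $f_u(F)$. We will check that
$f_u(\Gamma_u)=1$ and $f_u(\Gamma_v)=0$ for $u\neq v$. It then follows
that, for integers $b_u\geq0$, every member of $|D+\sum b_u\Gamma_u|$
contains $\sum b_u\Gamma_u$, which is the assertion.

If $|I'|+2t'=n$, then $J(I',t')$ is defined by a Hankel determinant of
size $t'+1$, and its class is
\[
(t'+1)H-(t'+1)\sum_{i\in I'}E_i-t'\sum_{i\notin I'}E_i,
\]
see~\cite{ct}. For this class $\ell=1$ and $\alpha$ is the
characteristic vector of the complement of $I'$. So, when $|I|+2t=n$,
formula~\eqref{cube} gives
\[
2\kappa_{I,t}\bigl(J(I',t')\bigr)=2-|I\triangle I'| .
\]
If both joins occur in our list, then $\delta_I<2$ and $\delta_{I'}<2$
for the class $D$, and hence $|I\triangle I'|<4$. This number is even,
so it equals $2$ when the joins are distinct. This settles the case of
two joins, and the case of two exceptional divisors is clear.

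If $E_j$ and $J(I,t)$ both occur, then $\ell>a_j>d$. The inequality
$\kappa_{I,t}(D)>0$ now forces $t=0$ and $j\notin I$. Therefore
$\kappa_{I,0}(E_j)=0$, and $E_j$ does not appear in the class of
$J(I,0)$.
\end{proof}

\section{Parabolic bundles and birational models}

Identify $C$ with $\p^1$ in such a way that $p_i$ has a finite
coordinate $z_i$. By a \emph{parabolic bundle} we mean a vector bundle
$V'$ of rank two and degree $-e$ on $\p^1$, together with lines
$L_i\subset V'_{z_i}$.

Let $D$ be a generic admissible class. A line subbundle $M\subset V'$
has \emph{type} $(I,t)$ if $\deg M=-e-t$ and
$I=\{i: M_{z_i}\neq L_i\}$. The usual stability inequality for the
weights $\alpha_i=a_i/\ell$ is
\[
2\deg M-\deg V'+\sum_{i\notin I}\alpha_i-\sum_{i\in I}\alpha_i<0,
\]
and its left side equals $2\kappa_{I,t}(D)/\ell$. We therefore call a
parabolic bundle \emph{$D$-stable} if $\kappa_{I,t}(D)<0$ for the type
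of each of its line subbundles. Since $D$ is generic, semistable bundles
are stable. We replace $D$ by a multiple, so that $d$, the $a_i$,
$\ell$ and
\[
c:=\tfrac12\Bigl(\ell(2-e)-\sum a_i\Bigr)
\]
are integers. We use the following classical result.

\begin{theorem}[\cite{ms,nr,pa}; see also~\cite{ba}]\label{moduli}
Stability is an open condition, and the automorphisms of a $D$-stable
parabolic bundle are the scalars. The stack of $D$-stable parabolic
bundles is a $\C^*$-gerbe over a projective moduli space $N_D$. There is
an ample line bundle $\Theta$ on $N_D$ whose pull-back to the base $T$
of any family $(\vc,\lc_1,\ldots,\lc_s)$ of $D$-stable bundles is,
functorially, a fixed positive power of
\[
\theta:=(\det R\pi_*\vc)^{-\ell}\otimes
\bigotimes_{i=1}^s(\vc_{z_i}/\lc_i)^{a_i}\otimes(\det\vc_\infty)^{c},
\]
where $\pi\colon\p^1\times T\to T$ is the projection.
\end{theorem}

Put $V:=\oc\oplus\oc(-e)$ and trivialize both summands over the affine
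line. The parabolic structures on $V$ are parametrized by $(\p^1)^s$:
the point $(x_i:y_i)$ corresponds to the line spanned by the vector with
components $y_i$ in $\oc$ and $x_i$ in $\oc(-e)$. The group
$G:=\aut(V)/\C^*$ has dimension $e+2$ and acts by
\[
(x_i:y_i)\longmapsto\bigl(x_i:\lambda y_i+P(z_i)x_i\bigr),
\qquad \lambda\in\C^*,\quad \deg P\leq e .
\]
For $t\geq0$ let $T(I,t)\subseteq(\p^1)^s$ be the closed set where the
linear equations
\begin{equation}\label{incidence}
P(z_i)x_i=Q(z_i)y_i\qquad(i\notin I)
\end{equation}
have a solution $(P,Q)\neq(0,0)$ with $\deg P\leq e+t$ and
$\deg Q\leq t$. Let $W$ be the complement of the sets $T(\{i\},0)$ and of
the sets $\{x_i=x_j=0\}$, $i\neq j$. The next lemma is proved in the
appendix.

\begin{lemma}\label{quotient}
The complement of $W$ has codimension at least two, and there is a
principal $G$-bundle $q\colon W\to X$ with the following properties.
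\begin{itemize}
\item[(a)] $q^*E_i=\{x_i=0\}$. For integral $D$, the bundle
$q^*\oc_X(D)$ is the restriction of $\oc(a_1,\ldots,a_s)$, linearized so
that $\C^*\subset G$ has weight $d$ on the fiber over the point
$y_1=\cdots=y_s=0$.
\item[(b)] $T(I,t)\cap W=q^{-1}J(I,t)$ whenever $|I|+2t\geq 2$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{unstable}
Let $D$ be a generic admissible class. A point $w\in W$ fails to be
$D$-stable if and only if $q(w)$ belongs to
\[
B_D:=\bigcup_{m_j<0}E_j\ \cup\bigcup_{\kappa_{I,t}(D)>0}J(I,t).
\]
\end{lemma}
\begin{proof}
The subbundle $\oc\subset V$ has type $(I,-e)$, where
$I^c=\{j:x_j=0\}$. On $W$ this set has at most one element.
By~\eqref{symmetry}, $\kappa_{I,-e}(D)$ is equal to $-d$ if $I^c$ is
empty, and to $-m_j$ if $I^c=\{j\}$. So $\oc$ destabilizes exactly over
the $E_j$ with $m_j<0$.

Any other line subbundle maps non-trivially to $\oc(-e)$. Its type
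$(I,t)$ therefore has $t\geq0$, and the inclusion into $V$ is a solution
of~\eqref{incidence}. Thus $w\in T(I,t)$, and $|I|+2t\geq2$ by the
definition of $W$. If this subbundle destabilizes, then $q(w)\in B_D$
by lemma~\ref{quotient}.

Conversely, suppose that $w\in T(I,t)$ and $\kappa_{I,t}(D)>0$. A
solution of~\eqref{incidence} is a non-zero map $\oc(-e-t)\to V$. If it
has $b$ zeros, then its saturation has type $(I',t-b)$ with
$|I'\setminus I|\leq b$. Since $0<a_i<\ell$, we get
$\kappa_{I',t-b}(D)\geq\kappa_{I,t}(D)>0$, and $w$ is not stable.
\end{proof}

\begin{proposition}\label{model}
Let $D$ be a generic admissible class such that $\kappa_{I,t}(D)<0$
whenever $t\geq0$ and $|I|+2t>n$. Let $Z\subseteq N_D$ be the locus where
the underlying bundle is $V$, and let $Y$ be the normalization of its
closure. Then $\sbl(D)=B_D$, and $\varphi_D$ is a birational map onto
$Y$ which embeds $X\setminus B_D$ as an open subset. This map depends
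only on the signs of the numbers $\kappa_{I,t}(D)$ with $t\geq0$.
\end{proposition}
\begin{proof}
Let $U\subseteq(\p^1)^s$ be the open set of $D$-stable structures. It is
non-empty by lemma~\ref{unstable}, because $B_D\neq X$. In the stack of
vector bundles on $\p^1$, those isomorphic to $V$ form a locally closed
substack, the classifying stack of $\aut(V)$. Hence $[U/\aut(V)]$ is
locally closed in the stack of $D$-stable parabolic bundles. By
theorem~\ref{moduli}, $Z$ is a smooth locally closed subvariety of $N_D$
and $U\to Z$ is a principal $G$-bundle. In particular $Z$ has dimension
$s-(e+2)=n$, and it contains $(U\cap W)/G=X\setminus B_D$ as an open
subset.

\begin{claim}\label{boundary}
The underlying bundle of any point of $\overline Z$ is
$\oc(j)\oplus\oc(-e-j)$ for some $j\geq0$, and
$\dim(\overline Z\setminus Z)\leq n-2$.
\end{claim}

\begin{claim}\label{theta}
For the family of parabolic structures on $V$, the $G$-linearized line
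bundles $\theta_{|W}$ and $q^*\oc_X(D)$ are isomorphic.
\end{claim}

By claim~\ref{boundary} and lemma~\ref{quotient}, the complement of
$X\setminus B_D$ in the normal projective variety $Y$ has codimension at
least two. By claim~\ref{theta}, the ample pull-back $\Theta_Y$ of
$\Theta$ restricts on this open set to $\oc_X(bD)$ for some $b>0$. The
divisorial components of $B_D$ are the divisors of
proposition~\ref{fixed}. Therefore, for all $r>0$,
\[
H^0(Y,\Theta_Y^r)=H^0(X\setminus B_D,\,rbD)=H^0(X,rbD).
\]
This identifies $\varphi_D$ with the natural map $X\rmap Y$ and shows
that $\sbl(D)\subseteq B_D$. The opposite inclusion follows from
proposition~\ref{mult}.

Let $D'$ be a generic admissible class with the same signs for $t\geq0$.
By~\eqref{symmetry} it also has the same signs for $t\leq-e$. A line
subbundle of $\oc(j)\oplus\oc(-e-j)$, $j\geq0$, has degree $j$ or degree
at most $-e-j$, so its type has $t\leq -e$ or $t\geq0$. On these bundles
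$D$-stability and $D'$-stability thus agree. The moduli space of bundles
which are stable for both classes is open in $N_D$ and in $N_{D'}$, and
by claim~\ref{boundary} it contains both closures of $Z$. Hence these
closures coincide and $\varphi_D=\varphi_{D'}$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{boundary}]
Having a non-zero section is a closed condition, and a bundle of rank
two and degree $-e$ with a section is $\oc(j)\oplus\oc(-e-j)$ with
$j\geq0$. The automorphism group of this bundle, modulo scalars, has
dimension $e+2j+2$, and it acts with trivial stabilizers on the stable
parabolic structures. The corresponding locus of $N_D$ has therefore
dimension at most $s-(e+2j+2)=n-2j$. For $j=0$ this locus is $Z$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{theta}]
The scalars act on $\theta$ with weight $-\ell(2-e)+\sum a_i+2c=0$, so
$\theta$ is a $G$-linearized bundle on $(\p^1)^s$. Its underlying line
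bundle is $\oc(a_1,\ldots,a_s)$. Two linearizations differ by a character
of $G$, so they are distinguished by the weight of $\C^*$ at the fixed
point $y=0$. Let $\lambda\in\C^*$ act as multiplication by $\lambda$ on
$\oc$ and trivially on $\oc(-e)$. At $y=0$ it has weight one on
$\det R\Gamma(V)$, on each $V_{z_i}/L_i$ and on $\det V_\infty$. Its
weight on $\theta$ is thus
\[
-\ell+\sum a_i+c=\tfrac12\Bigl(\sum a_i-e\ell\Bigr)=d,
\]
and we conclude by lemma~\ref{quotient}(a).
\end{proof}

\section{Stable base loci and Mori chambers}

For $S\subseteq\{1,\ldots,s\}$ let $X_S$ be the blow-up of $\p^n$ at the
points $p_i$ with $i\in S$, and put $D_S:=dH-\sum_{i\in S}m_iE_i$. If
$|S|\geq n+3$, all the preceding definitions and results apply to $X_S$,
with $|S|-n-2$ in place of $e$.

\begin{theorem}\label{main}
Let $X$ be the blow-up of $\p^n$ at $s\geq n+3$ distinct points of a
rational normal curve, and let $D$ be a rational class.
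\begin{itemize}
\item[(i)] $D$ is effective if and only if $D\in\kc$ and
$k_{I,t}(D)\leq0$ whenever $|I|+2t>n$.
\item[(ii)] If $D$ is effective, then
\[
\sbl(D)=\bigcup_{m_j<\mu(D)}E_j\ \cup\bigcup_{k_{I,t}(D)>0}J(I,t).
\]
\item[(iii)] Two rational classes, each interior to a Mori chamber, lie
in the same chamber if and only if they have the same stable base locus.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\mathcal E$ be the cone defined by the conditions in (i). It
contains the effective classes, by proposition~\ref{mult}. We call a
rational class \emph{general} if it lies outside a certain finite union
of hyperplanes, which is specified in the proof of the following claim.

\begin{claim}\label{reduction}
Let $D\in\mathcal E$ be general, and put $S:=\{i: m_i>\mu(D)\}$. Then
$m_j<\mu(D)$ for $j\notin S$, and
\begin{equation}\label{general}
\sbl(D)=\bigcup_{j\notin S}E_j\ \cup
\bigcup_{I\subseteq S,\ k_{I,t}(D)>0}J(I,t).
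\end{equation}
Moreover $\varphi_D$ depends only on $S$ and on the set of pairs $(I,t)$
which occur in~\eqref{general}.
\end{claim}

For $x\in X$ let $\omega'(x)$ be the set of classes $D\in\kc$ such that
$m_j\geq\mu(D)$ whenever $x\in E_j$, and $k_{I,t}(D)\leq0$ whenever
$x\in J(I,t)$. This is a closed convex cone, and it is contained in
$\mathcal E$ because $J(I,t)=X$ for $|I|+2t>n$. By
proposition~\ref{mult} it contains $\omega(x)$. In particular it has
non-empty interior, so the general classes are dense in it. By
claim~\ref{reduction} these classes belong to $\omega(x)$. Since
$\omega(x)$ is closed, we obtain $\omega(x)=\omega'(x)$ for every $x$.
This proves (ii). If $x$ is a general point, then
$\omega'(x)=\mathcal E$, and this proves (i).

In (iii) we may replace the two classes by general ones, since the
stable base locus is constant in the interior of a chamber. It remains
to show that, for general $D$, the set $\sbl(D)$ determines $\varphi_D$.
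By~\eqref{general} we have $E_j\subseteq\sbl(D)$ exactly when
$j\notin S$, so $\sbl(D)$ determines $S$. Let $I\subseteq S$ and suppose
that $J(I,t)\subseteq\sbl(D)$. This join is irreducible and lies in no
$E_j$, so it is contained in some $J(I',t')\neq X$ with
$k_{I',t'}(D)>0$. Lemma~\ref{contained} gives $k_{I,t}(D)>0$. Thus the
pairs which occur in~\eqref{general} are exactly those with
$I\subseteq S$ and $J(I,t)\subseteq\sbl(D)$, and we conclude by
claim~\ref{reduction}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{reduction}]
We require a general class to satisfy $m_i\neq0,d$ for all $i$, and
$\sum_{i\in A}m_i\neq nd$ for all subsets $A$. When $|A|\geq n+3$ we
also require that $m_i\neq\kappa(D_A)$ for all $i$, and that $D_A$ be
generic if it is admissible. Finitely many further hyperplanes are
excluded below. In particular $d>0$ and $m_i<d$. Write $\mu=\mu(D)$.
There are two cases.

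Suppose first that $\mu>0$, and let $A=\{i:m_i\geq\mu\}$. By the
minimality of $\mu$, equality holds in~\eqref{mu} at $\nu=\mu$, and the
left side has negative slope immediately before $\mu$. This slope is
$n+2-|A|$. Hence $|A|\geq n+3$ and $\mu=\kappa(D_A)$. As $D$ is general,
no $m_i$ equals $\mu$, so $A=S$. The class $D_S$ is therefore admissible
and generic on $X_S$, all its multiplicities are positive, and
\[
\kappa_{I,t}(D_S)=k_{I,t}(D)\qquad(I\subseteq S,\ t\geq0).
\]
By the proof of proposition~\ref{mult}, a form in $H^0(X_S,rD_S)$
vanishes to order at least $r\mu$ along $C$. At a point $p_j$ with
$j\notin S$ its multiplicity is thus greater than $rm_j$. It follows
that $H^0(X,rD)=H^0(X_S,rD_S)$ and that these $E_j$ lie in $\sbl(D)$.
Proposition~\ref{model}, applied to $D_S$, gives~\eqref{general} and the
assertion on $\varphi_D$.

Suppose now that $\mu=0$. Then $\sum_{i\in S}m_i<nd$, and $m_j<0$ for
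$j\notin S$. Let $D'$ be obtained from $D$ by replacing each negative
$m_j$ with $-\varepsilon_j$, where the $\varepsilon_j$ are small positive
rational numbers. The sufficiently divisible multiples of $D$ and $D'$
are given by the same spaces of forms, and both have the $E_j$,
$j\notin S$, as fixed components. So $\sbl(D)=\sbl(D')$ and
$\varphi_D=\varphi_{D'}$. Since $\sum_{i\in S}m_i<nd$, for small
$\varepsilon_j$ we have $\kappa(D')<0$ and $\kappa(D')<-\varepsilon_j$.
Hence $D'$ is admissible. We can also make it generic. Indeed, each of
the finitely many relevant forms $\kappa_{I,t}$ either involves some
$m_j$ with $j\notin S$, and is then non-zero at $D'$ for a general choice
of the $\varepsilon_j$, or takes the same value at $D$ and $D'$, and we
exclude its kernel.

For the class $D'$ we have $\ell>d$, and $a_j>d$ for $j\notin S$. Thus,
for $t\geq0$, the number $\kappa_{I,t}(D')$ is negative unless $t=0$ and
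$I\subseteq S$, in which case it equals $k_{I,0}(D)$. On the other hand
$k_{I,t}(D)\leq0$ for $t\geq1$. Proposition~\ref{model}, applied to
$D'$, gives both assertions.

Finally, $k_{\emptyset,1}(D)=\mu$, so the set of pairs
in~\eqref{general} also determines which of the two cases occurs.
\end{proof}

\begin{corollary}\label{cones}
The nef cone of $X$ is defined by
\[
m_i\geq0,\qquad m_i+m_j\leq d\quad(i\neq j),\qquad \sum m_i\leq nd.
\]
The movable cone is defined by
\[
\max(0,\kappa(D))\leq m_i\leq d,\qquad
\kappa_{I,t}(D)\leq0\quad(t\geq0,\ |I|+2t\geq n).
\]
\end{corollary}
\begin{proof}
Suppose that $m_i\leq d$ for all $i$. If $D\in\kc$ and all
$m_i\geq\mu(D)$, then~\eqref{mu} gives $\mu(D)=\max(0,\kappa(D))$.
Conversely, if all $m_i\geq\max(0,\kappa(D))$, then this maximum is the
smallest non-negative solution of~\eqref{mu}. For such classes and
$t\geq0$ we have
\begin{equation}\label{signs}
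k_{I,t}(D)>0\iff\kappa_{I,t}(D)>0 .
\end{equation}
In fact the two numbers agree unless $\kappa(D)<0$ and $t\geq1$, and then
neither is positive. Theorem~\ref{main} now gives the movable cone. By
the same theorem and the monotonicity of $k_{I,t}$, the set $\sbl(D)$ is
empty exactly when $D\in\kc$, $\mu(D)=0$, all $m_i\geq0$ and all
$k_{\{i,j\},0}(D)\leq0$. This gives the nef cone.
\end{proof}

\begin{corollary}\label{walls}
The Mori chambers in the movable cone are cut out by the hyperplanes
\[
\kappa_{I,t}=0,\qquad t\geq0,\quad 2\leq|I|+2t\leq n-1 .
\]
These hyperplanes are distinct, and each of them meets the interior of
the movable cone. Let $D_-$ and $D_+$ be generic classes in two adjacent
chambers, with $\kappa_{I,t}(D_-)<0<\kappa_{I,t}(D_+)$, and let $Y_-$ and
$Y_+$ be their models. On the open subset $X\setminus\sbl(D_-)$ of $Y_-$,
the flip $Y_-\rmap Y_+$ is undefined exactly along $J(I,t)$, which meets
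this subset, and is an open embedding elsewhere. In this sense the
flipped cycles of $X$ are precisely the joins of codimension at least
two.
\end{corollary}
\begin{proof}
The first assertion follows from theorem~\ref{main},
lemma~\ref{contained} and~\eqref{signs}. By~\eqref{cube}, the only other
pair which defines the same hyperplane as $(I,t)$ is $(I^c,-e-t)$, and it
is not in our range.

On an ample class all the listed forms are negative. To see that each
hyperplane meets the interior of the movable cone, it is thus enough to
find a movable class with $\kappa_{I,t}>0$. If $t=0$, take
$H-\sum_{i\in I}E_i$. If $t\geq1$, put $\eta=5/(2s)\leq1/2$ and take the
class with $\ell=1$, $a_i=\eta$ for $i\in I$ and $a_i=1-\eta$ for
$i\notin I$. Then $\delta_{I'}\geq5/2$ for every $I'$, with equality for
$I'=I$. By~\eqref{cube} we have $\kappa_{I,t}>0$, while
$\kappa_{I',t'}<0$ whenever $|I'|+2t'\geq n$. Moreover
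$d=\kappa_{I,t}+|I|\eta+t>1$, so that $0<\kappa=d-1<m_i<d$. This class is
movable by corollary~\ref{cones}.

Finally, $\sbl(D_+)=\sbl(D_-)\cup J(I,t)$, and
$J(I,t)\not\subseteq\sbl(D_-)$ by lemma~\ref{contained}. By
proposition~\ref{model} the sets $X\setminus\sbl(D_\pm)$ are open in
$Y_\pm$. The map $\varphi_{D_+}$ is given by a linear system without
fixed components on the smooth variety $X$, so it is undefined exactly on
$\sbl(D_+)$. This proves the assertion on the flip.
\end{proof}

\begin{example}
Take eight points on a rational normal quartic, and let
$D=dH-m\sum E_i$ with $m>0$. Here $\kappa(D)=4m-2d$. The class is
effective for $d/m\geq3/2$ and nef for $d/m\geq2$. Its stable base locus
is the union of $C$ and the $28$ lines for $5/3\leq d/m<2$, the union of
the eight cones $J(\{i\},1)$ for $8/5\leq d/m<5/3$, and the secant cubic
for $3/2\leq d/m<8/5$.
\end{example}

\begin{example}
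Outside the movable cone the linear forms $\kappa_{I,t}$ no longer
suffice. Take seven points on a twisted cubic and
$D=12H-7(E_1+\cdots+E_6)-E_7$. Then $\kappa(D)=7/2$, whereas $\mu(D)=6$.
For $i\leq6$ we find $\kappa_{\{i\},1}(D)=-3/2$ and $k_{\{i\},1}(D)=1$.
The stable base locus consists of $E_7$ and of the six quadric cones
$J(\{i\},1)$, $i\leq 6$.
\end{example}

\begin{remark}
In practice the position of a rational class $D$ is found in four steps.
\begin{itemize}
\item[1.] If some $m_i>d$, or if~\eqref{mu} has no solution $\nu\geq0$,
then $D$ is not effective. Otherwise compute $\mu(D)$.
\item[2.] If $k_{I,t}(D)>0$ for some pair with $|I|+2t\in\{n+1,n+2\}$,
then $D$ is not effective. Otherwise it is effective.
\item[3.] List the $E_j$ with $m_j<\mu(D)$ and the joins with
$k_{I,t}(D)>0$. Their union is $\sbl(D)$.
\item[4.] If $D$ is general, this union identifies its Mori chamber, and
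proposition~\ref{model}, applied to $D_S$ or $D'$, gives its model.
\end{itemize}
\end{remark}

\section{Appendix on the quotient map $(\p^1)^s\rmap X$}

Here we prove lemma~\ref{quotient}. The construction is the geometric
form of Nagata's description of the Cox ring as a ring of invariants,
see~\cite{ct,mu}.

For a set $A$ of indices put $w_A=\prod_{i\in A}(z-z_i)$, and write $w$
when $A=\{1,\ldots,s\}$. By the residue theorem and a count of
dimensions, a vector $(u_i)_{i\in A}$ is the vector of values of a
polynomial of degree at most $h\leq|A|-2$ if and only if
\begin{equation}\label{residue}
\sum_{i\in A}\frac{u_i\,g(z_i)}{w_A'(z_i)}=0
\qquad\text{for all $g$ with }\deg g\leq|A|-h-2 .
\end{equation}
Let $\mathfrak a\subset\C^s$ be the space of values of the polynomials of
degree at most $e$. To $y\in\C^s$ attach the functional
$\phi_y(f)=\sum y_if(z_i)/w'(z_i)$ on polynomials of degree at most $n$.
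By~\eqref{residue} this identifies the space of lines in
$\C^s/\mathfrak a$ with $\p^n$, and the $i$-th coordinate vector gives
the point $p_i$. Where all $x_i=1$ we define $q(y)=[\phi_y]$.

Fix $i$ and consider the chart $\C^{s-1}\times\p^1$ on which $x_j=1$ for
$j\neq i$. These charts cover $W$. The subgroup $\mathfrak a\subset G$
acts freely, by translations, on $\C^{s-1}$. After choosing a linear
complement, the quotient of the chart by $\mathfrak a$ is
$\C^n\times\p^1$, with the residual action
\[
\lambda\cdot\bigl(u,(x_i:y_i)\bigr)=\bigl(\lambda u,(x_i:\lambda y_i)\bigr).
\]
On this chart $T(\{i\},0)$ is the set $u=0$, which has codimension $n$.
The quotient of $\{u\neq0\}$ by $\C^*$ is the blow-up of $\p^n$ at
$p_i$, seen as a $\p^1$-bundle over $\p^{n-1}$, with exceptional divisor
$x_i=0$. For $j\neq i$, the part of $T(\{j\},0)$ with $u\neq0$ is the
preimage of $p_j$. Hence $q$ extends to a principal $G$-bundle $W\to X$,
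and the complement of $W$ has codimension at least two.

The hyperplanes pull back to the forms
$\sum_i f(z_i)w'(z_i)^{-1}y_i\prod_{j\neq i}x_j$, which have multidegree
$(1,\ldots,1)$ and degree one in $y$. The divisor $E_i$ pulls back to
$x_i$, which has degree zero in $y$. This proves (a) for $H$ and for the
$E_i$, and hence for all $D$.

We turn to (b). The system~\eqref{incidence} has $s-|I|$ equations and
$e+2t+2$ unknowns. If $|I|+2t>n$ it always has a non-zero solution, as
required. Assume that $2\leq|I|+2t\leq n$. The set $T(I,t)\cap W$ is
closed and $G$-invariant, so it is the preimage of a closed set
$T'\subseteq X$. It is defined by the maximal minors of the system, so
each of its components has codimension at most
\[
(s-|I|)-(e+2t+2)+1=n+1-|I|-2t .
\]
Thus each component of $T'$ has dimension at least $|I|+2t-1$.

At a point of $W$, every non-zero solution has $Q\neq0$, for otherwise
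$P$ would have at least $s-|I|-1>e+t$ zeros. Where all $x_i=1$, we
apply~\eqref{residue} with $A=I^c$, $h=e+t$ and $u_i=Q(z_i)y_i$. It shows
that $Q$ can be completed to a solution if and only if
\[
\phi_y(w_IQg)=0\qquad\text{for all $g$ with }\deg g\leq n-|I|-t .
\]
This says that $[\phi_y]$ lies in
$\langle\sum_{i\in I}p_i+\Delta\rangle$, where $\Delta$ is the divisor of
$Q$, regarded as a binary form of degree $t$. So $T'$ and $J(I,t)$ agree
outside the exceptional divisors.

It remains to see that no component of $T'$ lies in an $E_j$. If
$j\in I$ this is clear, since the equations do not involve $(x_j:y_j)$.
If $j\notin I$, then $x_j=0$ forces $Q(z_j)=0$, which is impossible for
$t=0$. For $t\geq1$ we repeat the preceding computation with the other
$s-1$ points. It shows that $T'\cap E_j\subseteq\p^{n-1}$ is covered by a
$(t-1)$-dimensional family of linear spaces of dimension $|I|+t-1$. Its
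dimension is therefore at most $|I|+2t-2$, which is too small for a
component of $T'$. Hence $T'=J(I,t)$. \qed

\end{document}
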